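\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\calH}{\mathcal H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\odd}{\mathrm{odd}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{An Exact Barrier for Stratified Branching Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franceschini, Mazzeo and Minter recently constructed two-valued minimal graphs over $B^n\times\T^N$ which branch along the codimension two skeleton of a tiling by cones. We give a short proof of their existence theorem for large boundary data. It rests on the fact that every positive multiple of the harmonic function $r^{3/2}\sin(3\theta/2)$ is a supersolution of the minimal surface equation on the whole wedge $0<\theta<2\pi/3$. One application of Perron's method then gives both the solution and its decay to order $3/2$.

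The same function leads to an elementary proof of their small data theorem in arbitrary codimension, without microlocal analysis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
At a branch point, a minimal submanifold is tangent to a plane of higher multiplicity but does not split into smooth minimal graphs. The linear model in multiplicity two is $\pm\mathrm{Re}(x_1+ix_2)^{3/2}$. Simon and Wickramasekera \cite{SW07} used rotational symmetry to construct stable hypersurfaces which branch along a smooth submanifold, and Krummel \cite{Kru19} extended this to higher codimension for small data.

More complicated branching sets appear in the work of Taubes and Wu \cite{TW20,TW26}, who used the symmetries of regular polytopes to find, for instance, two-valued harmonic functions on $\R^3$ which branch along four rays. Franceschini, Mazzeo and Minter \cite{FMM} carried this over to minimal surfaces. They tile the ball by congruent convex cones, solve the equation on one cone with zero values on its walls, and reflect. The difficulty is to show that the solution leaves the edges of the cone with zero slope, and at a definite rate.

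\subsection{Main results}
We give a simpler proof of the large data theorem \cite[Theorem 3.1]{FMM}; see Theorem~\ref{thm:main}. Write
\[
\calH(u)=(1+|\nabla u|^2)\Delta u-u_iu_ju_{ij}
\]
for the minimal surface operator. The function $h=r^{3/2}\sin(3\theta/2)$ is harmonic and has $|\nabla h|^2=\frac94r$. Hence, for every $M\ge0$,
\begin{equation}\label{key}
\calH(Mh)=-\tfrac12M^3\,\nabla h\cdot\nabla|\nabla h|^2=-\tfrac98M^3\,\partial_rh\le0
\qquad\text{for }0<\theta<\tfrac{2\pi}3 .
\end{equation}
Every dihedral angle of a tile is at most $2\pi/3$, so each tile lies in such a wedge about each of its edges. For $M$ large, the Perron solution is trapped between $-Mh$ and $Mh$. This gives at once its boundary values on the walls and its decay at all strata of the skeleton.

In Section~\ref{sec:small} we use $h$ again to reprove the perturbative theorem \cite[Theorem 2.16]{FMM}, for all tilings; see Theorem~\ref{thm:small}. There the maximum principle and Schauder estimates replace the iterated edge calculus. We also recover the frequency at the vertex of the tetrahedral tiling, which is not a half-integer.

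\subsection{Comments}
The proof in \cite{FMM} first constructs a Lipschitz solution on a curvilinear polyhedron, in the manner of Jenkins and Serrin \cite{JS68}. It then uses a wedge barrier of subcritical degree and treats the nonlinear term as an error. That barrier is a supersolution only near the edge, and its size must be balanced against the size of the neighborhood. The result is an exponent $\alpha<1/2$, which is raised to $1/2$ by quoting \cite{SW16}. With \eqref{key} we need no preliminary existence theorem on polyhedra, no localization and no later improvement of the exponent. The torus factor requires no extra argument.

The reflection scheme, and the plan of comparing with a function on a wedge and then rescaling, are taken from \cite{TW20,FMM}. The sign in \eqref{key} reflects the convexity of the superlevel sets of $h$. This link between the Laplace and minimal surface operators is known: Wang and Zhang \cite{WZ16} build supersolutions on convex rings from harmonic functions, and Weitsman \cite{Wei20} uses it in the opposite direction. The fixed point argument of Section~\ref{sec:small} is in the spirit of \cite{CHS84,Kru19}. We do not treat the polyhomogeneous expansions or the compact examples of \cite{FMM}.

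\section{Branched hypersurfaces with large data}\label{sec:large}

In this section we work in codimension one, with no smallness assumption.

\subsection{Setup}
Let $n\ge3$ and $N\ge0$. Let $P\subset S^{n-1}$ be a closed convex polytope in an open hemisphere. Assume that the reflections in its facets generate a finite group $\Gamma\subset O(n)$ and that the distinct images $\gamma P$ tile the sphere. Let $\Gamma_P$ be the stabilizer of $P$ and $K$ the closed cone over $P$. We call the cones $\gamma K$ \emph{tiles}, their faces of codimension one \emph{walls}, and their faces of codimension two \emph{edges}.

Repeated reflection about an edge $e$ produces $m\ge3$ tiles, each with dihedral angle $2\pi/m\le2\pi/3$ at $e$. We call $e$ \emph{odd} if $m$ is odd. Let $\Sigma$ be the union of all edges and $\Sigma_\odd$ the union of the odd ones. If $e$ is an odd edge of $K$, the hyperplane bisecting $K$ at $e$ contains a wall on the far side of $e$. The reflection $\sigma_e$ in this hyperplane therefore lies in $\Gamma$. It lies in $\Gamma_P$, since $K$ and $\sigma_eK$ share interior points.

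Points of $\R^n\times\T^N$ are written $(x,z)$. We identify subsets of $\R^n$ with their products with the flat torus $\T^N$, and we take balls in the cover $\R^{n+N}$. The boundary of
\[
\Omega=(\operatorname{int}K\cap B^n)\times\T^N
\]
consists of the walls and the \emph{cap} $P\times\T^N$. For $x\in K$, let $d(x)$ be the distance to $\partial K$ and $\rho(x)$ the distance to the edges of $K$, so that $d\le\rho\le|x|$.

Our two-valued functions are average-free, that is, their values are unordered pairs $\{\pm a\}$. A \emph{branch point} is a point with no neighborhood on which the function equals $\{\pm v\}$ for a smooth solution $v$.

\begin{theorem}\label{thm:main}
Let $\phi\not\equiv0$ be a continuous function on $P\times\T^N$ such that:
\begin{enumerate}
\item[(i)] $|\phi|\le Cd\rho^{1/2}$ for some constant $C$;
\item[(ii)] $\phi\circ\gamma=\pm\phi$ for each $\gamma\in\Gamma_P$, with the plus sign if $\gamma=\sigma_e$ for an odd edge $e$.
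\end{enumerate}
Put $\bg=\{\pm\phi\circ\gamma^{-1}\}$ on $\gamma P\times\T^N$. Then there is a continuous two-valued function $\bu$ on $\overline{B^n}\times\T^N$, locally $C^{1,1/2}$ in $B^n\times\T^N$ and analytic there off $\Sigma$, such that:
\begin{enumerate}
\item[(a)] $\bu$ solves the minimal surface equation off $\Sigma$, and its graph is stationary over all of $B^n\times\T^N$;
\item[(b)] $\bu=\bg$ on $S^{n-1}\times\T^N$;
\item[(c)] $\bu$ is average-free and $|\bu|$ is $\Gamma$-invariant;
\item[(d)] the branching set of $\bu$ is exactly $(\Sigma_\odd\cap B^n)\times\T^N$.
\end{enumerate}
If $\phi$ is $C^2$ and vanishes on $\partial P\times\T^N$, then \textup{(i)} is automatic and $\bu\in C^{1,1/2}(\overline{B^n}\times\T^N)$.
\end{theorem}

Two remarks relate this to \cite[Theorem 3.1]{FMM}.
\begin{enumerate}
\item The data $\bg$ there are $C^2$, are odd across the walls, vanish with their gradient on $\Sigma$, and have invariant modulus. Taylor's formula gives $|\bg|\le Cd\rho$. So we may take $\phi=|\bg|$, and we obtain all the conclusions of that theorem with $\alpha=1/2$. The one exception is $\bg\equiv0$, where the solution is zero and does not branch.
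\item For regularity up to the sphere, one takes for $\phi$ a symmetric $C^2$ branch of $\bg$, as in the proof in \cite{FMM}. The plus signs in (ii) are used only for (d), and are needed there. If $\phi$ is the product of the linear forms defining the mirrors of $\Gamma$, then odd reflection just reproduces the single-valued solution on the ball with data $\phi$.
\end{enumerate}

\subsection{Two supersolutions}
We first need a special case of Hoffman's inequality \cite{Hof52}. If $\ell,\ell'$ are the distances to the hyperplanes of two distinct walls $F,F'$ of $K$, then
\begin{equation}\label{hoffman}
\rho\le C(\ell+\ell')\qquad\text{on }K.
\end{equation}
Indeed, write $x=\sum t_iv_i$ with $t_i\ge0$, where the $v_i$ are the vertices of $P$. Dropping the terms with $v_i\notin F\cap F'$ moves $x$ into $F\cap F'$, which lies in an edge. The dropped coefficients sum to at most $C(\ell+\ell')(x)$.

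By \eqref{hoffman} we can fix $c_0\in(0,\frac12)$ so that, for $p\in\overline\Omega$, the ball of radius $c_0\rho(p)$ about $p$ meets at most one of these hyperplanes. A function which vanishes on the walls extends across this ball by at most one odd reflection.

Given a wall $F$ of $K$ and an edge $e\subset F$, take polar coordinates $(r,\theta)$ in the plane orthogonal to $e$, with $\theta=0$ on $F$ and $0\le\theta\le2\pi/3$ on $K$. Set
\[
h_{F,e}=r^{3/2}\sin(3\theta/2),\qquad h_*=\min_{F,e}h_{F,e}.
\]

\begin{lemma}\label{lem:barriers}
The following hold in $\Omega$.
\begin{enumerate}
\item[(a)] $\calH(Mh_{F,e})\le0$ for all $M\ge0$, and $c\,d\rho^{1/2}\le h_*\le\min(\frac32d,\rho^{3/2})$ for some $c>0$.
\item[(b)] If $G\in C^2(\Omega)$ and $A\ge(n+N)\sup|D^2G|$, then $\calH\big(G+A(1-|x|^2)\big)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is \eqref{key}. Each $h=h_{F,e}$ vanishes on $F$ and satisfies $|\nabla h|\le\frac32$ and $h\le\dist(\cdot,e)^{3/2}$. This gives the upper bound. For the lower bound, let $\theta'=\min(\theta,\frac{2\pi}3-\theta)\le\frac\pi3$. Since $K$ lies in the wedge,
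\[
h=r^{3/2}\sin(3\theta'/2)\ge r^{1/2}\cdot r\sin\theta'\ge r^{1/2}d .
\]
Finally $\rho\le Cr$, by \eqref{hoffman} for the two walls through $e$.

(b) This is the usual barrier for a ball. Let $w=G+A(1-|x|^2)$ and $W=1+|\nabla w|^2$. The matrix $W\delta_{ij}-w_iw_j$ has eigenvalues in $[1,W]$, and its $x$-block has trace at least $(n-1)W$. So $\calH(w)\le W\big((n+N)|D^2G|-2(n-1)A\big)\le0$.
\end{proof}

Since $\calH$ is odd, the negatives of these functions are subsolutions.

\subsection{The solution on one cone}
We use three classical facts about the equation $\calH(v)=0$. None of them involves estimates at corners.

\begin{enumerate}
\item[(S1)] \emph{Interior estimate.} Solutions are analytic. For a solution on $B_s(p)$, the quantity $|\nabla v(p)|$ is bounded in terms of the dimension and $s^{-1}\osc v$. See \cite[Chapter 16]{GT}.

\item[(S2)] \emph{Perron's method and reflection.} Given continuous data on $\partial\Omega$, there is a solution in $\Omega$ which lies below every supersolution in $C^2(\Omega)\cap C(\overline\Omega)$ that dominates the data, and above every such subsolution that is dominated by the data. A solution which vanishes continuously on a flat piece of the boundary extends across it, as a solution, by odd reflection. Both statements use only (S1), the maximum principle and solvability on small balls \cite[Theorem 16.8]{GT}, so the torus plays no role. Compare \cite[Sections 3--4]{ST10}.

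\item[(S3)] \emph{Local estimate at a smooth boundary.} Let $p\in\overline{B^n}\times\R^N$, $s\le1$ and $U_s=B_s(p)\cap\{|x|<1\}$. Suppose that $v$ is a solution in $U_s$ with $|\nabla v|\le L$, and that $v=G$ on $B_s(p)\cap\{|x|=1\}$, where $\|G\|_{C^{1,1}(U_s)}\le L$. Then
\[
\sup_{U_{s/2}}|\nabla v|+s^{1/2}[\nabla v]_{1/2;U_{s/2}}\le C\sup_{U_s}\Big(\frac{|v|+|G|}s+|\nabla G|+s|D^2G|\Big),
\]
with $C=C(n,N,L)$. Indeed, by the H\"older estimate for the gradient (\cite{GG84}, \cite[Chapter 13]{GT}), $v$ solves a uniformly elliptic linear equation with H\"older coefficients. One then applies the $W^{2,q}$ theory \cite[Theorems 9.13 and 9.15]{GT} with $q=2(n+N)$.
\end{enumerate}

\begin{prop}\label{prop:cone}
If $\phi$ is continuous and satisfies \textup{(i)}, there is a unique solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ which equals $\phi$ on the cap and $0$ on the walls. For each $R<1$ it is $C^{1,1/2}$ on $\overline\Omega\cap\{|x|\le R\}$, with $\nabla u=0$ on the edges. If $\phi$ is $C^2$ and vanishes on $\partial P\times\T^N$, then \textup{(i)} holds and one may take $R=1$.
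\end{prop}

\begin{proof}
\emph{Existence.} Extend $\phi$ by zero to the walls and let $u$ be the Perron solution. By (i) and Lemma~\ref{lem:barriers}(a), there is an $M$ such that $|\phi|\le Mh_{F,e}$ on $\partial\Omega$ for all $F,e$. Therefore
\begin{equation}\label{decay}
|u|\le Mh_*\le C\min(d,\rho^{3/2})\qquad\text{in }\Omega,
\end{equation}
and in particular $u$ tends to $0$ at the walls. If $G$ has bounded Hessian and $|G-\phi|\le\eps$ on $\partial\Omega$, then Lemma~\ref{lem:barriers}(b) gives
\begin{equation}\label{cap}
|u-G|\le\eps+A(1-|x|^2).
\end{equation}
Such a $G$ exists for every $\eps>0$, so $u$ attains the values $\phi$ on the cap. Uniqueness follows from the maximum principle.

\emph{Regularity for $C^2$ data.} The function $G=|x|^2\phi(x/|x|,z)$ has bounded Hessian in $\Omega$. It vanishes on the walls, so $\nabla G=0$ on the edges. Thus $|\nabla G|\le C\rho$ and $|G|\le Cd\rho$, which proves (i). Using this $G$ in \eqref{cap} with $\eps=0$, together with \eqref{decay}, we get $|u-G|\le C\dist(\cdot,\partial\Omega)$. By (S1), $\nabla u$ is bounded in $\Omega$.

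Let $p\in\overline\Omega$ with $s=c_0\rho(p)>0$, and apply (S3) to the odd extensions of $u$ and $G$. By \eqref{decay}, the right side is at most $Cs^{1/2}$. Hence $|\nabla u(p)|\le C\rho(p)^{1/2}$, and
\[
|\nabla u(p)-\nabla u(q)|\le C|p-q|^{1/2}
\]
whenever $|p-q|<s/2$. If $|p-q|\ge s/2$, then $\rho(p)+\rho(q)\le C|p-q|$, and the same inequality follows from the bound on $|\nabla u|$.

\emph{Regularity for continuous data.} The bound $|u|\le Cd$ and (S1) control $\nabla u$ on $\{|x|\le\frac{1+R}2\}$. Repeat the last paragraph for $|x|\le R$, with $c_0$ reduced below $\frac{1-R}2$. The balls now miss the sphere, so (S3) applies with $G=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:reflect}
Let $u$ be given by Proposition~\ref{prop:cone}. By uniqueness, $u\circ\gamma=\pm u$ for $\gamma\in\Gamma_P$, with the same signs as in (ii). So
\[
\bu=\{\pm u\circ\gamma^{-1}\}\qquad\text{on }\gamma\overline\Omega
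\]
is well defined, and it satisfies (b) and (c). Near a point of a wall which is not in $\Sigma$, its branches are the odd extensions given by (S2). Thus off $\Sigma$ it is locally a pair of analytic solutions, and on $\Sigma$ it vanishes together with its gradient. A segment meets each of the finitely many tiles in an interval, so the $C^{1,1/2}$ bounds on the tiles give those on the ball.

The first variation of the graph vanishes for vector fields supported away from $\Sigma$. Multiply an arbitrary compactly supported field by a cutoff which is $0$ within distance $\eps$ of $\Sigma$, is $1$ beyond distance $2\eps$, and has gradient $O(1/\eps)$. The graph has area $O(\eps^2)$ over the region where the field is changed, so the error is $O(\eps)$. This proves (a).

For (d), let $p$ be an interior point of an odd edge $e$, which we may take to be an edge of $K$. Suppose that $\bu=\{\pm v\}$ on a small ball about $p$, with $v$ a smooth and hence analytic solution. By analyticity, near each point off $\Sigma$ the function $v$ coincides with one of the two branches above. So $v$ is odd under reflection in every wall through $p$, and in particular $v\circ\sigma_e=-v$ on the ball. But on $K$ we have $v=\pm u$ and $u\circ\sigma_e=u$. Hence $u$ vanishes on an open set, and so identically, contradicting $\phi\not\equiv0$. Since the branching set is closed, it contains all of $\Sigma_\odd$ in the open ball.

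Conversely, let $D$ be a small ball disjoint from $\Sigma_\odd$. By general position, $\pi_1(D\setminus\Sigma)$ is generated by small loops around edges. Continuing a branch along such a loop takes an even number of reflections, whose product is the identity, so it returns the same branch. Thus $\bu=\{\pm v\}$ on $D\setminus\Sigma$ with $v$ single-valued. Setting $v=0$ on $\Sigma$ gives a $C^1$ function on $D$. It is a weak solution by the cutoff argument, and is therefore analytic \cite{Mor66}. So $D$ contains no branch point. \qed

\section{Small data in arbitrary codimension}\label{sec:small}

In this section $u$ takes values in $\R^k$. The equation is the minimal surface system $L_uu=0$, where $L_u=g^{ij}\partial_i\partial_j$ and $(g^{ij})$ is the inverse of $(\delta_{ij}+u_i\cdot u_j)$.

\subsection{Setup}
Fix $\alpha\in(0,1)$ and $\nu\in(1,\frac32)$. Let $v$ vanish on the walls. For $p\in\overline\Omega$ off the edges, let $v_p$ be the odd extension of $v$ to $B_{c_0\rho(p)}(p)\cap\{|x|\le1\}$, rescaled to radius one. Let $X^j_\mu$ be the Banach space of such $v$ with
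\[
\|v\|_{j,\mu}=\sup_p\rho(p)^{-\mu}\|v_p\|_{C^{j,\alpha}}<\infty .
\]
The same formula on the cap defines a norm $\|\phi\|=\|\phi\|_{2,\nu}$ for boundary data vanishing on $\partial P\times\T^N$.

\begin{theorem}\label{thm:small}
There are $\eps,\delta>0$ with the following property. If $\phi\colon P\times\T^N\to\R^k$ satisfies \textup{(ii)} and $0<\|\phi\|\le\eps$, then there is a unique $u\in X^2_\nu$ with $\|u\|_{2,\nu}\le\delta$ such that $L_uu=0$ in $\Omega$ and $u=\phi$ on the cap. For each $R<1$,
\begin{equation}\label{sharp}
|D^ju|\le C_R\|\phi\|\,\rho^{3/2-j}\qquad\text{for }|x|\le R,\quad j=0,1,2 .
\end{equation}
The reflected function $\bu$ is locally $C^{1,1/2}$ in $B^n\times\T^N$ and satisfies \textup{(a)--(d)} for the minimal surface system.
\end{theorem}

Together with Proposition~\ref{prop:vertex}, this gives \cite[Theorem 2.16]{FMM}. As in the proof given there, the data are measured with the weight $\rho^\nu$, and uniqueness is among small solutions.

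\subsection{Proof of Theorem \ref{thm:small}}
\emph{The linear problem.} We claim that the solution operator $T$ for $\Delta v=f$, $v|_{\partial\Omega}=0$ is bounded from $X^0_{\nu-2}$ to $X^2_\nu$. Put $\tau=2\nu/3<1$. Each $h=h_{F,e}$ has $|\nabla h|^2=\frac94r\ge\frac94h^{2/3}$. Since $h_*\le\rho^{3/2}$,
\[
\Delta h^\tau\le-\tfrac94\tau(1-\tau)h^{\tau-4/3}\le-c\rho^{\nu-2}\qquad\text{wherever }h=h_* .
\]
Let $f\in X^0_{\nu-2}$ be scalar. Since $\nu>1$, we have $f\in L^2(\Omega)$, so there is a weak solution $v\in H^1_0(\Omega)$. It is the $H^1$ limit of the solutions $v_m\in C^2(\Omega)\cap C(\overline\Omega)$ obtained by truncating $f$ at heights $\pm m$.

Let $A>\|f\|_{0,\nu-2}/c$, and suppose that $\pm v_m-Ah_*^\tau$ has a positive maximum. This occurs at an interior point. If $h=h_*$ at that point, then $\pm v_m-Ah^\tau$ also has a maximum there, although its Laplacian is positive. This contradiction shows that $|v|\le Ah_*^\tau\le A\rho^\nu$. The Schauder estimates for the functions $v_p$, in the interior or at the sphere, now prove the claim.

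\emph{The fixed point.} The extension $G=|x|^2\phi(x/|x|,z)$ has $\|G\|_{2,\nu}\le C\|\phi\|$, and $u_0=G-T\Delta G$ is the harmonic extension of $\phi$. Our problem is equivalent to
\[
u=u_0+TQ(u),\qquad Q(u)=(\delta^{ij}-g^{ij})u_{ij}.
\]
The map $Q$ commutes with odd reflection, and $\delta^{ij}-g^{ij}$ is a smooth function of $Du$ which vanishes to second order at $0$. Since $\nu>1$, the norm $\|u\|_{2,\nu}$ controls $Du$ in $C^\alpha$ on each rescaled ball. So on the ball of radius $\delta\le1$ in $X^2_\nu$,
\[
\|Q(u)-Q(u')\|_{0,\nu-2}\le C\delta^2\|u-u'\|_{2,\nu}.
\]
For $\delta$ small and $\eps\ll\delta$, the contraction principle gives a unique solution in this ball. It satisfies $\|u\|_{2,\nu}\le C\|\phi\|$ and $\|u-u_0\|_{2,\nu}\le C\|\phi\|^3$.

\emph{Decay.} Let $\beta=\frac23(\nu-1)$, $h=h_{F,e}$ and $w=2h-h^{1+\beta}\ge0$. Since $\rho\le Cr$ and $r\le1$, we have $|g^{ij}-\delta^{ij}|\le C\delta^2r^{\nu-1}$. Also $|D^2h|\le Cr^{-1/2}$ and $h\le r^{3/2}$. Hence, for $\delta$ small,
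\[
L_uw\le C\delta^2r^{\nu-3/2}-\beta h^{\beta-1}r\le(C\delta^2-\beta)\,r^{\nu-3/2}\le-\beta/2 .
\]
For $x_0\in e$ with $|x_0|\le R$, the function $(1-R)^{-2}\big(|x-x_0|^2+4n\beta^{-1}w\big)$ is therefore a nonnegative supersolution for $L_u$. It is at least $1$ on the cap. By the maximum principle, $\sup|u|$ times this function bounds the modulus of each component of $u$.

Given $x$ with $|x|\le R$, choose $e$ and $x_0\in e$ with $|x-x_0|=\rho(x)$. Then $|x_0|\le R$, and we obtain \eqref{sharp} for $j=0$. The cases $j=1,2$ follow from the Schauder estimates for $L_uu=0$ on the rescaled balls. As in Proposition~\ref{prop:cone}, they imply that $u$ is $C^{1,1/2}$ for $|x|\le R$.

Finally, $u$ inherits the symmetries of $\phi$ by uniqueness, and $C^1$ weak solutions of the system are analytic \cite{Mor66}. So the argument of Section~\ref{sec:reflect} applies unchanged. \qed

\subsection{The frequency at the vertex}
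Now let $P\subset S^2$ be a face of the regular spherical tetrahedron. Let $\psi>0$ be its first Dirichlet eigenfunction, and write the eigenvalue as $\kappa(\kappa+1)$ with $\kappa>0$.

\begin{prop}\label{prop:vertex}
We have $\frac32<\kappa<2$, and the solutions in Theorem~\ref{thm:small} satisfy $|u|\le C|x|^\kappa$. If $\int\phi\psi\ne0$ and $t>0$ is small, then the solution with data $t\phi$ also satisfies $\sup_{|x|=s}|u|\ge cs^\kappa$ for some $c>0$ and all small $s$.
\end{prop}

\begin{proof}
The triangle $P$ lies in a lune of angle $2\pi/3$, whose first eigenfunction $h$ has degree $3/2$. It contains a disk of radius $\arccos(1/\sqrt3)$, whose first eigenfunction $3x_3^2-|x|^2$ has degree $2$. Strict domain monotonicity gives $\frac32<\kappa<2$.

By \eqref{sharp}, $|\Delta u|=|Q(u)|\le C\|\phi\|^3$ for $|x|\le\frac12$. Solve $\Delta_{S^2}\chi=-2$ in $P$ with $\chi=\frac1{12}$ on $\partial P$, and set
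\[
S=A(|x|^\kappa-|x|^2)\psi+|x|^2\chi\ \ge\ \tfrac1{12}|x|^2 .
\]
Then $\Delta S=6\chi-2-A\big(6-\kappa(\kappa+1)\big)\psi$. This is at most $-1$ for $A$ large, because $6\chi\le1$ near $\partial P$ and $\psi$ is bounded below elsewhere. The maximum principle on $\Omega\cap\{|x|<\frac12\}$ gives $|u|\le CS\le C|x|^\kappa$.

For the data $t\phi$, put $b(s)=\int_{P\times\T^N}u(s\omega,z)\psi(\omega)\,d\omega\,dz$. Integrating by parts,
\[
b''+\frac2sb'-\frac{\kappa(\kappa+1)}{s^2}\,b=\int\psi\,\Delta u=O(t^3)\qquad\text{for }s\le\tfrac12 .
\]
Since $b$ is bounded and $\kappa<2$, variation of parameters gives $b=b_0s^\kappa+O(t^3s^2)$. For the harmonic extension $u_0=u+O(t^3)$, the corresponding integral is exactly $ts^\kappa\int\phi\psi$. Comparing the two at $s=\frac12$, we find $b_0=t\int\phi\psi+O(t^3)$, which is nonzero for small $t$.
\end{proof}

\end{document}
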